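# A short proof of the Markov theorem for braidoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gügümcü and Lambropoulou proved that two labeled braidoid diagrams have isotopic closures if and only if they are $L$-equivalent. We give a short, self-contained proof. A rectilinear diagram is encoded by the list of its horizontal edges, and three rewriting rules on such lists are shown to be $L$-equivalences. Each Reidemeister move is one application of a rule. All planar isotopies, including those that move the endpoints, are handled by one continuity argument.

## 1. Introduction

Braidoids [GL1, GL2] are to Turaev's planar knotoids [Tu] what braids are to knots. We prove the main theorem of [GL2] (Theorem 3 there, also in [Gü]). The definitions are recalled in Section 2.

**Theorem.** *The closures of two labeled braidoid diagrams are isotopic multi-knotoid diagrams in $\mathbb R^2$ if and only if the two braidoid diagrams are related by labeled isotopy, $L$-moves and fake swing moves.*

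**Previous work.** The only proof I know is that of [Gü, GL2]. Later extensions, such as [Di, Ko], build on it. It adapts the method of Lambropoulou and Rourke [LR]. Upward arcs are subdivided until their sliding triangles satisfy two triangle conditions, and are then eliminated by an algorithm. Separate arguments treat subdivision, relabeling, the several kinds of endpoint motion, and fake forbidden moves. For the Reidemeister moves and other cases away from the endpoints, [GL2] refers to the classical proof. Other proofs of the classical Markov theorem, such as [Mo, Tr] and the recent [BC], do not treat knotoid endpoints.

**What is new.** The proof below is new, and is simpler in the following ways.

- It has no sliding triangles, no triangle conditions, no relabeling lemma and no fake forbidden moves on braidoids.
- Planar isotopies are not divided into cases, and Reidemeister moves are not divided according to orientation.
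- No case is referred to the classical theory. We use no Alexander, Markov or Cromwell theorem and no lemma of [GL2] or [LR]. The only background is general position and the usual passage between polygonal and smooth diagrams.

Fake swing moves enter at one step, in one explicit form. We also show that they cannot be omitted.

**Borrowed ideas.** Grid diagrams, their moves and the passage from a grid to a braid come from Cromwell [Cr] and Dynnikov [Dy]. Ng and Thurston [NT] compare grid moves with braid moves, and Graham [Gr] describes planar isotopy of link diagrams by grid moves. Our grids have endpoints, and their vertical edges may pass over or under. Comparing two subdivisions through their union is an idea used in [LR, GL2].

## 2. Definitions and the easy direction

The plane has coordinates $(x,t)$, with $t$ increasing downward. Let $M$ be the disjoint union of an oriented interval and finitely many oriented circles. A *multi-knotoid diagram*, or simply a *diagram*, is a generic immersion $M\to\mathbb R^2$ with over/under data at its crossings. Its two *endpoints* are the *leg* (initial) and the *head* (terminal). *Isotopy* of diagrams is generated by planar isotopy and the Reidemeister moves $\Omega_1,\Omega_2,\Omega_3$ in discs that miss the endpoints.

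A *labeled braidoid diagram* consists of descending strands in a rectangle, with crossing data. One strand starts at a leg and one strand, possibly the same, stops at a head. The other strand ends form vertically aligned pairs on the top and bottom sides, and each pair is labeled $o$ or $u$. We call the vertical line through such a pair an *end line*. The endpoints lie on no end line. We disregard increasing reparametrizations of the $x$-axis, so the spacing of the ends is immaterial.

An arc *has type $o$* if it passes over everything it crosses, and *type $u$* if it passes under everything it crosses. The *closure* $\widehat B$ of $B$ joins each pair of ends by an arc that runs just to the right of their end line and has the type given by their label.

The moves of [GL2] are the following.

- *Labeled isotopy* is generated by triangle moves that keep the strands descending, vertical moves of endpoints, and swings of endpoints between consecutive end lines. We use it in its continuous form: a deformation of descending strands with fixed ends, allowing $\Omega_2$ and $\Omega_3$, during which no endpoint meets another strand or an end line.
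- An *$L$-move* cuts a strand at a point not vertically aligned with an end, an endpoint or a crossing. It extends the incoming piece vertically to the bottom and the outgoing piece vertically to the top. Both extensions have the same type, which becomes the label of the new pair of ends.
- A *fake swing* swings an endpoint across an end line in such a way that the closure changes by swings and fake forbidden moves. The latter are apparent passages of an endpoint across a strand that are really $\Omega_1$- or $\Omega_2$-moves followed by planar isotopy.

We need only the following *elementary fake swing*. Suppose the strand of the head runs down its own end line, with the type given by the label of that line, and finishes with a short slanted segment free of crossings. Swing this segment to the other side of the line. In the closure, the strand and its closing arc form a thin finger of one type, and the move adds or removes the crossing that makes this finger a curl. So it is a fake swing. The elementary fake swing at the leg is the same move upside down.

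Write $B\approx B'$ if $B$ and $B'$ are related by labeled isotopy, $L$-moves and elementary fake swings.

**The "if" direction.** During a labeled isotopy the closing arcs stay entirely over or under the strands, and no endpoint meets them. So the closure changes by an isotopy. After an $L$-move, the two extensions and their closing arc form an arc of one type in a thin strip free of endpoints. Retracting this arc restores the old closure. Fake swings preserve the isotopy class of the closure by definition. ∎

## 3. Grids

A *grid* is a diagram made of alternating horizontal *bars* and vertical *posts*, such that:

- the interval component begins and ends with a bar;
- the bars have distinct heights;
- the posts and the two endpoints have distinct $x$-coordinates, called *columns*;
- each post is labeled $o$ or $u$, and has that type.

The column of a post carries the label of the post. The two endpoint columns are unlabeled.

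Write the *letter* $[a,b]$ for a bar oriented from column $a$ to column $b$. Its *span* is the interval between $a$ and $b$. The *word* of a grid lists its letters from top to bottom. The word, together with the order and labels of the columns, determines the grid up to increasing reparametrizations of the axes, which we disregard. Conversely, suppose some letters join a set of columns into one directed path and some disjoint directed cycles of length at least two. Then every ordering of the columns, ordering of the letters and labeling of the posts defines a grid.

Write $G\sim G'$ if two grids are related by the following moves and their inverses.

**(S) Split.** Insert a new column $c$, anywhere and with either label, and replace a letter $[a,b]$ by
$$[a,c]\,[c,b]\quad(\mathrm S{\downarrow})\qquad\text{or}\qquad [c,b]\,[a,c]\quad(\mathrm S{\uparrow}).$$
The arrow gives the direction of the new post. The inverse move is a *merge*.

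**(E) Exchange.** Swap two consecutive letters with no common column, provided they can be named $H,H'$ so that every column of $H$ in the span of $H'$ is labeled $o$, and every column of $H'$ in the span of $H$ is labeled $u$. Explicitly, one of the following must hold:

- the spans are disjoint;
- the spans are nested, and the two inner columns have equal labels;
- the spans are interleaved, and the two inner columns have opposite labels.

**(T) Transpose.** Interchange the positions of the two endpoint columns, if no column lies between them.

Every grid $G$ gives a labeled braidoid diagram $\beta(G)$. Enclose $G$ in a rectangle. Delete each upward post, join its lower end vertically to the bottom side, and join the top side vertically to its upper end. The label of the post gives the type of these two segments and the label of the new pair of ends. Finally, tilt every bar slightly so that it descends.

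**Lemma 1.**

(a) *Every diagram is planar isotopic to a grid.*

(b) *Every labeled braidoid diagram is labeled isotopic to some $\beta(G)$.*

(c) *The closure of $\beta(G)$ is isotopic to $G$.*

*Proof.* (a) Near each crossing make the over-strand vertical and the under-strand horizontal. Make the diagram horizontal near its endpoints. Approximate the remaining disjoint curves by rectilinear ones, and perturb to make the heights distinct and the columns distinct. Label every post $o$.

(b) Do the same while keeping the strands descending, so that the bars are slightly tilted. Arrange that the strands meet the top and bottom sides in short vertical segments free of crossings. For each pair of ends, replace these two segments by the upward post between their inner ends, labeled as the pair. Leveling the bars gives the required grid.

(c) The two segments that replace an upward post, together with their closing arc, form an arc of one type in a thin strip free of endpoints. Retract this arc to the post. ∎

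Parts (a) and (c) already give the Alexander theorem for braidoids [GL2, Theorem 1].

## 4. Grid moves are $L$-equivalences

**Lemma 2.** *If $G\sim G'$, then $\beta(G)\approx\beta(G')$.*

*Proof.* We first show that (T), (S↓) and (E) give labeled isotopies. Work in a horizontal band that contains only the bars involved. All other strands in the band are vertical and have type $o$ or $u$. Put those of type $o$ in a front layer and those of type $u$ in a back layer.

For (T), move the head horizontally past the column of the leg. It meets no strand and no end line.

For (S↓), the strand containing $[a,b]$ lies between the two layers. Deform it there, keeping it descending, so that it visits column $c$.

For (E), let $Z$ and $Z'$ be the strands of the band that contain $H$ and $H'$. They can cross only at a column of one bar lying in the span of the other. By the condition in (E), $Z$ passes over $Z'$ at all such crossings, both before and after the move. Put $Z$ and $Z'$ in two intermediate layers, with $Z$ in front, and slide the bars vertically past each other. An endpoint on either bar stays in its own column. This column is unlabeled, so it is outside the span of the other bar, and the endpoint meets nothing.

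It remains to treat (S↑). Writing words in place of their braidoids, we must prove
$$[a,b]\approx[c,b]\,[a,c].$$

*Case 1: $c$ lies between $a$ and $b$.* This is the $L$-move at the point of the bar in column $c$.

Otherwise, let $e$ be whichever of $a,b$ is nearer to $c$.

*Case 2: $e$ is labeled.* Take a new column $d$ just beyond $c$, on the side away from $a$ and $b$. By (S↓), $[a,b]\approx[a,d][d,b]$. Both new bars contain $c$ in their spans, so Case 1 applies to either of them. This gives two candidate chains:
$$[a,d][d,b]\ \approx\ [a,d][c,b][d,c]\ \overset{?}{\approx}\ [c,b][a,d][d,c]\ \approx\ [c,b][a,c],$$
$$[a,d][d,b]\ \approx\ [c,d][a,c][d,b]\ \overset{?}{\approx}\ [c,d][d,b][a,c]\ \approx\ [c,b][a,c].$$
In each chain the last step is the inverse of (S↓). Each marked step swaps two letters with overlapping spans, whose two inner columns are $e$ and $c$. In one chain the spans are nested, and in the other they are interleaved. So whether the labels of $e$ and $c$ are equal or opposite, one of the marked steps is a move (E).

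*Case 3: $e$ is an endpoint column.* Reflecting in a horizontal line and reversing orientations interchanges the leg and the head, so we may assume that $e=b$ is the head. Take a new column $d$ in the span of $[a,b]$, adjacent to $b$. By Case 1, $[a,b]\approx[d,b][a,d]$.

Now move the head across column $d$ by an elementary fake swing. The word is unchanged, but $d$ now lies between $b$ and $c$. Apply Case 2 to $[a,d]$, and then the inverse of Case 1:
$$[d,b][a,d]\ \approx\ [d,b][c,d][a,c]\ \approx\ [c,b][a,c].$$
This proves the lemma. ∎

## 5. Isotopic grids are related by grid moves

**Lemma 3.** *If two grids $G_0,G_1$ are planar isotopic as diagrams, then $G_0\sim G_1$.*

The idea is that a fine sample of points on a diagram defines a word. The class of this word does not depend on the sample, and does not change when the diagram moves slightly.

*Proof.* Round the corners of both grids. A post together with its two rounded corners is a *rounded post*. Choose the rounding so that $t$ is strictly monotone on each rounded post, and so that the rounded posts of each grid lie in disjoint vertical strips free of endpoints.

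The planar isotopy gives a smooth family of diagrams
$$\gamma_\lambda=(x_\lambda,t_\lambda)\colon M\to\mathbb R^2,\qquad 0\le\lambda\le1,$$
from one rounded grid to the other, in which the preimages of the crossings do not move. Choose disjoint open sets $O,U\subset M\setminus\partial M$ containing the overpassing and the underpassing preimages, respectively. Take them so small that, for $\lambda=0$ and $\lambda=1$, no rounded $u$-post meets $O$ and no rounded $o$-post meets $U$.

Fix a metric on $M$. There is a $\delta>0$ such that the following holds for every $\lambda$.

> (∗) Let $I,J\subset M$ be disjoint closed arcs of length at most $\delta$. If $x_\lambda(I)$ meets $x_\lambda(J)$ and $t_\lambda(I)$ meets $t_\lambda(J)$, then one of the arcs lies in $O$ and the other lies in $U$.

Otherwise there are counterexamples $(\lambda_n,I_n,J_n)$ with lengths tending to $0$. Passing to a subsequence, $\lambda_n\to\lambda$ and the arcs converge to points $p,q$ with $\gamma_\lambda(p)=\gamma_\lambda(q)$. If $p\ne q$, these points form a crossing, so eventually one arc lies in $O$ and the other in $U$. If $p=q$, one coordinate of $\gamma_\lambda$ has nonzero derivative at $p$. For large $n$, that coordinate of $\gamma_{\lambda_n}$ is injective on a fixed neighborhood of $p$, so it has disjoint ranges on $I_n$ and $J_n$. Both cases give a contradiction.

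A *net* is a finite set $X$ with $\partial M\subset X\subset M$ that cuts $M$ into closed arcs of length at most $\delta$, at least three on each circle. We call these arcs *cells*. The points of $X\setminus\partial M$ carry labels, which are $o$ in $O$, $u$ in $U$, and arbitrary elsewhere.

A *$\lambda$-sample* is a grid obtained from a net $X$ as follows.

- The columns are the points of $X$, ordered by $x_\lambda$, with ties broken arbitrarily.
- Each cell, running from $p$ to $q$, gives the letter $[p,q]$.
- Choose a point $m_I$ in each cell $I$. List the letters in order of $t_\lambda(m_I)$, with ties broken arbitrarily.

**Step 1. For fixed $\lambda$, all $\lambda$-samples are equivalent.**

First fix the net and the order of its columns. Any two of the resulting words are related by swaps of consecutive letters, in which we swap only pairs that occur in opposite orders in the two words. For the cells $I,J$ of such a pair, the intervals $t_\lambda(I)$ and $t_\lambda(J)$ must meet. If $I$ and $J$ are adjacent, the swap is a merge followed by a split. If they are disjoint, then by (∗) either their letters have disjoint spans, or one letter has both columns labeled $o$ and the other has both labeled $u$. Either way, the swap is a move (E). So the class of a sample depends only on the ordered net.

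Next add one labeled point $r$ to the net, inside a cell $I$, and extend the column order in any permitted way. Use $r$ as the chosen point of $I$ and of both its halves. Break ties so that the letters of the halves stand together in the place of the letter of $I$. The two samples then differ by one split. So enlarging an ordered net does not change the class.

Finally, let $X,X'$ be any two ordered nets. Choose a third ordered net $Y$ that meets each of them only in $\partial M$. If the leg and the head have the same value of $x_\lambda$, make them adjacent in the order of $Y$; by (T), it does not matter which comes first. We may therefore assume that the orders of $X$ and $Y$ agree on $\partial M$. Merging these orders within each level set of $x_\lambda$ makes $X\cup Y$ an ordered net that enlarges both. So $X$ and $Y$ give the same class. The same argument applies to $X'$ and $Y$.

**Step 2. This class does not depend on $\lambda$.**

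Fix $\lambda_0$, a net and the points $m_I$. The finitely many strict inequalities among the numbers $x_{\lambda_0}(p)$, and among the numbers $t_{\lambda_0}(m_I)$, persist for $\lambda$ near $\lambda_0$. For such $\lambda$, a $\lambda$-sample with these data is therefore also a $\lambda_0$-sample. By Step 1 the class is locally constant on $[0,1]$, so it is constant.

**Step 3. For $i=0,1$, some $i$-sample is equivalent to $G_i$.**

Take a net that contains both ends of every rounded post. Give all net points on a rounded post the label of that post, and choose each $m_I$ in the interior of $I$. The cells on the straight part of a bar have the same height. List them consecutively, in their order along the bar, and merge them into one letter. Now the only columns in the strip of a rounded post are the net points of that post.

Let $P$ be a rounded post, running from the bar $H$ to the bar $H'$, and let $I$ be its first cell. Since $t$ is strictly monotone on $P$, neither $H'$ nor any other cell of $P$ lies between $H$ and $I$ in the word. So a letter between $H$ and $I$ has no column in the strip of $P$, and its span either misses or contains the span of $I$. The two columns of $I$ have equal labels. Hence moves (E) bring $I$ next to $H$, and we merge it into $H$.

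Repeat this with the remaining cells of $P$ in order, and then with the other posts. What remains is one letter for each bar, in the original order, and one column in each strip, with the original label. This is $G_i$.

Steps 1–3 give $G_0\sim G_1$. ∎

**Lemma 4.** *If two grids are isotopic as diagrams, then they are equivalent under $\sim$.*

*Proof.* By Lemmas 1(a) and 3, it suffices to realize each Reidemeister move, up to planar isotopy, by a grid move. The geometric effect of (S) and (E) is available for every orientation of the strands, so we may ignore orientations. We use the following models.

*The move $\Omega_1$.* Take a bar between columns $a<b$, with a post hanging down from it at $b$. Split the bar at a column $c$ just to the right of $b$, placing the part between $b$ and $c$ higher. This creates a curl. The two possible labels of $b$ give the two possible crossings.

```
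                      +--+
 -----+        ->  ---|--+
      |               |
```

*The move $\Omega_2$.* Take a short bar with two $o$-posts rising from its ends, and a longer bar just below it. Exchange the two bars.

```
   |   |             |   |
   +---+       ->  --|---|--
 ---------           +---+
```

*The move $\Omega_3$.* Take a long bar crossing a $u$-post. Just above it place a short bar that also crosses this post, with an $o$-post rising from one end and an $o$-post hanging from the other. Exchange the two bars.

```
      |  |              |  |
   +-----+         --------|--
 --|--------   ->    +-----+
   |  |              |  |
```

This last model and its left-right reflection give the two possible cyclic orders of the top, middle and bottom strands around the disc of the move. Both exchanges above are instances of (E), with nested spans and inner columns labeled $o$.

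Given any Reidemeister move, a planar isotopy carries its disc onto a small rectangle containing one of these models. Make the rest of the diagram rectilinear as in Lemma 1(a), ending each post of the model just outside the rectangle. Choose the heights of the bars involved so close together that no other bar has a height between them. The Reidemeister move is now a single split, merge or exchange. ∎

## 6. Proof of the theorem

The "if" direction was proved in Section 2. Conversely, suppose that $\widehat B$ and $\widehat{B'}$ are isotopic. By Lemma 1(b), $B$ and $B'$ are labeled isotopic to $\beta(G)$ and $\beta(G')$ for some grids $G,G'$. By Lemma 1(c), these grids are isotopic to $\widehat B$ and $\widehat{B'}$, and hence to each other. Lemma 4 gives $G\sim G'$, and Lemma 2 gives
$$B\approx\beta(G)\approx\beta(G')\approx B'.$$
This proves the theorem, and shows that elementary fake swings suffice. ∎

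**Remark: fake swings cannot be omitted.** Suppose the endpoints of $B$ have different heights. For an endpoint $e$, let $n(e)$ be the number of strands passing to its left at its height, minus the number of end lines to its left. Put
$$\omega(B)=n(\text{leg})+n(\text{head})-\varepsilon,$$
where $\varepsilon=1$ if the head is lower than the leg, and $\varepsilon=0$ otherwise.

During a labeled isotopy these terms change only when the endpoints pass through the same height. When the head passes below the leg, the right-hand endpoint gains one strand to its left, and $\varepsilon$ increases by one. So $\omega$ is unchanged. An $L$-move adds an end line together with one strand along it, so it also preserves $\omega$. An elementary fake swing changes $\omega$ by $\pm1$. It is therefore never a composition of labeled isotopies and $L$-moves.
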